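\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proofclaim}[1][Proof of claim]{\begin{proof}[#1]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}

\title{Long cycles in regular oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oriented graph is $k$-regular if all its in-degrees and out-degrees equal~$k$.
We prove that, for large $k$, every $k$-regular oriented graph contains a directed cycle of length at least $2k+1$.
This settles the regular case of a conjecture of Jackson from 1981 for large~$k$.
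We also prove the conjecture asymptotically for all oriented graphs whose maximum in-degree is subexponential in~$k$.
\end{abstract}

\section{Introduction}

By a classical observation of Dirac~\cite{Dirac}, a graph with minimum degree $k\ge2$ has a cycle of length at least $k+1$, and complete graphs show that this is sharp.
The same is true for digraphs.
One expects more from an \emph{oriented graph}, that is, a digraph with no loops and at most one edge between any two vertices.
We write $\delta^+(G)$ for the minimum out-degree of a digraph~$G$, and $\delta^0(G)$ for its \emph{minimum semidegree}, the least of all its in-degrees and out-degrees.
Unless stated otherwise, paths and cycles are directed, and their \emph{length} is their number of edges.

For paths, the absence of $2$-cycles doubles the greedy bound.
Jackson~\cite{Jackson} showed that an oriented graph~$G$ has a path of length $2\delta^0(G)$, and Gao and Lo~\cite{GaoLo} found an antidirected path of length $2\delta^0(G)-1$.
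Thomass\'e conjectured that there is even a path of length $2\delta^+(G)$.
Cheng and Keevash~\cite{CK} obtained $3\delta^+(G)/2$, and Ren, Xue and Yang~\cite{RXY} obtained $(2-o(1))\delta^+(G)$.
A proof of Thomass\'e's conjecture has appeared very recently~\cite{Elementary}.

Does the same doubling occur for cycles?
Jackson proposed that it does for strongly connected oriented graphs (see also~\cite{OPG}).

\begin{conjecture}[Jackson~\cite{Jackson}]\label{conj:Jackson}
Every strongly connected oriented graph $G$ with $\delta^0(G)\ge k\ge1$ contains a cycle of length at least $2k+1$.
\end{conjecture}

Regular tournaments show that $2k+1$ cannot be increased.
The evidence for the conjecture comes from dense graphs.
Let $n=|V(G)|$.
Jackson~\cite{Jackson} proved that $G$ is Hamiltonian if $k\ge2$ and $n\le 2k+2$, and Keevash, K\"uhn and Osthus~\cite{KKO} proved this if $n$ is large and $k\ge(3n-4)/8$.
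We call $G$ \emph{$k$-regular} if all its in-degrees and out-degrees equal~$k$.
The components of such a graph are strongly connected, so no connectivity assumption is needed in this case.
For fixed $\alpha>0$, large $n$ and $k\ge\alpha n$, Lo, Patel and Y{\i}ld{\i}z~\cite{LPY} showed that a $k$-regular oriented graph can be covered by at most $n/(2k+1)$ disjoint cycles.
One of these has length at least $2k+1$.
When $n$ is much larger than $k$, we are not aware of an earlier lower bound of the form $(1+\Omega(1))k$, even for regular graphs.

Our main result establishes the regular case of Conjecture~\ref{conj:Jackson} for large $k$, with no restriction on the number of vertices.

\begin{theorem}\label{thm:regular}
There exists $k_0$ such that, for all $k\ge k_0$, every $k$-regular oriented graph contains a cycle of length at least $2k+1$.
\end{theorem}

The asymptotic bound holds under a much weaker assumption than regularity.
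Let $\Delta^-(G)$ be the maximum in-degree of~$G$.

\begin{theorem}\label{thm:asymptotic}
For every $\eps>0$, there exist $c>0$ and $k_0$ such that, for all $k\ge k_0$, every oriented graph $G$ with $\delta^+(G)\ge k$ and $\Delta^-(G)\le e^{ck}$ contains a cycle of length at least $(2-\eps)k$.
\end{theorem}

In particular, Conjecture~\ref{conj:Jackson} is asymptotically true for oriented graphs on $e^{o(k)}$ vertices.
A standard type of construction (compare~\cite{DMMS}) shows that $e^{ck}$ cannot be replaced by $k^{k+2}$ in Theorem~\ref{thm:asymptotic}.
It also shows that Thomass\'e's conjecture has no direct analogue for cycles.

\begin{proposition}\label{prop:tree}
For each $k\ge2$, there is an oriented graph $G$ on fewer than $k^{k+2}$ vertices with $\delta^+(G)=k$ in which every cycle has length at most $k+2$.
\end{proposition}

\begin{proof}
Take the complete $k$-ary tree with levels $0,\dots,k+1$, directed away from the root.
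Add an edge from each leaf to each of its ancestors in levels $0,\dots,k-1$.
Consider a cycle, and let $u$ be a vertex of least level on it.
Starting at $u$, the cycle descends to a leaf and then moves to an ancestor of that leaf.
By the choice of $u$, this ancestor lies on the path just traversed, so it equals~$u$.
Hence the cycle has at most $k+2$ vertices.
\end{proof}

\subsection{Notation}

All digraphs are finite and non-empty, and $[q]=\{1,\dots,q\}$.
An edge from $x$ to $y$ is written~$xy$.
The sets of out-neighbours and in-neighbours of $x$ are $N^+(x)$ and $N^-(x)$.
For vertex sets $X$ and $Y$, not necessarily disjoint, $e(X,Y)$ counts the edges $xy$ with $x\in X$ and $y\in Y$.
Put $\partial(X)=e(X,V(G)\setminus X)$.
If $G$ is regular, then $\partial(X)$ is also the number of edges entering~$X$.
Disjoint paths are vertex-disjoint.
We write $a\ll b$ if $a$ is positive and sufficiently small in terms of~$b$.

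\subsection{Proof sketch of Theorems~\ref{thm:regular} and~\ref{thm:asymptotic}}

One ingredient of our argument resembles the idea behind the proof of Gao and Lo~\cite{GaoLo}, which builds on work of Grzesik and Skrzypczyk~\cite{GS}.
They blow up an end of a path into a set of interchangeable vertices, average over this set, and use the absence of $2$-cycles to find room outside the path.
We blow up the end of a growing path at every step.
When the path ends at~$x$, we select a set $F(x)$ of $\Omega(k)$ out-neighbours of $x$ and continue to a random member of~$F(x)$.

An averaging argument, which uses the absence of $2$-cycles, lets us choose these sets so that no vertex is visited with frequency much above $1/(2k)$ (Lemma~\ref{lem:weights}).
Our main lemma (Lemma~\ref{lem:main}) converts such a frequency bound into a cycle of length about~$2k$.
It builds an infinite walk in which any two visits to the same vertex are far apart, so the first repetition closes a long cycle.
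This gives Theorem~\ref{thm:asymptotic}.

If $G$ is regular, then either the frequencies are noticeably smaller than $1/(2k)$, or some set $Z$ of about $2k$ vertices is close to a regular tournament (Lemma~\ref{lem:core}).
In the second case, we reach length $2k+1$ by adding disjoint paths which leave $Z$ and return to it.

\section{Auxiliary lemmas and proofs of the main theorems}

Let $G$ be a digraph on $n$ vertices.
It is a \emph{robust $(\nu,\tau)$-outexpander} if, for every vertex set $S$ with $\tau n<|S|<(1-\tau)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ in-neighbours in~$S$.

\begin{theorem}[K\"uhn, Osthus and Treglown~\cite{KOT}]\label{thm:KOT}
Let $1/n\ll\nu\le\tau\ll\eta<1$.
Every robust $(\nu,\tau)$-outexpander $G$ on $n$ vertices with $\delta^0(G)\ge\eta n$ has a Hamilton cycle.
\end{theorem}

We need the following routine consequence.

\begin{lemma}\label{lem:ham}
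There is $\beta>0$ such that the following holds for all large~$n$.
Let $D$ be a digraph on $n$ vertices with $\delta^0(D)\ge n/300$.
If $D$ contains an oriented graph $D'$ with $\delta^0(D')\ge(1/2-\beta)n$, then $D$ has a Hamilton cycle.
\end{lemma}

\begin{proof}
Let $\beta\ll\nu\ll\tau\ll1/300$.
By Theorem~\ref{thm:KOT}, it suffices to show that $D$ is a robust $(\nu,\tau)$-outexpander.
Suppose that $\tau n<|S|<(1-\tau)n$, and that the set $R$ of vertices with at least $\nu n$ in-neighbours in $S$ has size less than $|S|+\nu n$.
Put $V'=V(D')$, $S'=S\cap V'$ and $R'=R\cap V'$.
We have $|V'|\ge(1-2\beta)n$.
In $D'$, each vertex has in-degree at most $(1/2+\beta)n$ and is adjacent to all but at most $2\beta n$ vertices.
Counting edges in $D'$, we get $e(S',V'\setminus R')\le\nu n^2$, and hence
\[
e(V'\setminus S',R')\le(1/2+\beta)n|R'|-(1/2-\beta)n|S'|+\nu n^2\le2\nu n^2.
\]
So each of $S'\setminus R'$ and $R'\setminus S'$ spans at most $2\nu n^2$ edges, and therefore has size at most $3\sqrt\nu\, n$.
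It follows that $S'\cap R'$ and $V'\setminus(S'\cup R')$ both have size at least $\tau n/2$.
At least $\tau^2n^2/5$ edges join these two sets, whereas the bounds above allow at most $3\nu n^2$, a contradiction.
\end{proof}

We now formalise the blow-up of the end of a path.
A \emph{blow-up rule of width $m$} in a digraph is a map $F$ which assigns to each vertex $x$ a set $F(x)\subseteq N^+(x)$ with $|F(x)|\ge m$.
An \emph{$F$-walk} is a sequence $x_0,x_1,\dots$ with $x_t\in F(x_{t-1})$ for all $t\ge1$.
In the \emph{random $F$-walk from $v$}, we have $x_0=v$ and each $x_t$ is chosen uniformly from $F(x_{t-1})$.
For this walk, let $N_{F,T}(v,z)$ be the expected number of $t\in[T]$ with $x_t=z$.

The next lemma is the source of the factor~$2$ in Theorem~\ref{thm:asymptotic}.

\begin{lemma}\label{lem:weights}
Let $G$ be an oriented graph with $\delta^+(G)\ge k$, and let $m\in[k]$ and $\lambda>0$.
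Let $w\colon V(G)\to[0,\infty)$ satisfy $\sum_zw(z)<2(k-m+1)\lambda$.
Then there is a blow-up rule $F$ of width $m$ such that every $F$-walk $x_0,\dots,x_T$ satisfies $\sum_{t\in[T]}w(x_t)\le(T+1)\lambda$.
\end{lemma}

\begin{proof}
For $g\colon V(G)\to[0,\lambda]$, let $q_g(x)$ be the $m$th smallest value of $w+g$ on $N^+(x)$, counted with multiplicity.
This is continuous in $g$.
By Brouwer's fixed point theorem, we can choose $g$ such that
\[
g(x)=\min\{\lambda,\max\{0,q_g(x)-\lambda\}\}\qquad\text{for all }x\in V(G).
\]

Suppose that $g$ attains the value~$\lambda$.
For $\theta\in(0,\lambda]$, let
\[
A_\theta=\{z\colon g(z)\ge\theta\}\qquad\text{and}\qquad B_\theta=\{z\colon w(z)+g(z)-\lambda\ge\theta\}.
\]
Then $A_\theta\ne\emptyset$, and each vertex of $A_\theta$ has at least $k-m+1$ out-neighbours in~$B_\theta$.
We claim that
\begin{equation}\label{eq:double}
|B_\theta|+|B_\theta\setminus A_\theta|\ge2(k-m+1).
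\end{equation}
This is clear if $K=A_\theta\cap B_\theta$ is empty.
Otherwise, as $G$ is oriented, some vertex of $K$ has at most $|K|/2$ out-neighbours in~$K$.
Then $k-m+1\le|B_\theta|-|K|/2$, which is~\eqref{eq:double}.

Integrate \eqref{eq:double} over $\theta\in(0,\lambda]$.
A vertex $z$ with $w(z)\ge\lambda$ contributes at most $\lambda+(w(z)-\lambda)=w(z)$ to the left-hand side.
A vertex $z$ with $w(z)<\lambda$ never lies in $B_\theta\setminus A_\theta$, and it lies in $B_\theta$ only if $\theta\le w(z)$.
So it also contributes at most~$w(z)$.
Hence $\sum_zw(z)\ge2(k-m+1)\lambda$, a contradiction.

Thus $g(x)<\lambda$, and so $q_g(x)\le g(x)+\lambda$, for every~$x$.
Let $F(x)$ consist of $m$ out-neighbours of $x$ with the smallest values of $w+g$.
Then $w(z)\le\lambda+g(x)-g(z)$ for all $z\in F(x)$.
Summing along an $F$-walk gives the result.
\end{proof}

Our main lemma says that blow-up rules which spread the visits of a walk thinly give a long cycle.
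Its proof is postponed to Section~\ref{sec:main}.

\begin{lemma}\label{lem:main}
For all $\eps\in(0,1/10)$ and $T\in\mathbb N$, there exist $c>0$ and $k_0$ such that the following holds for all $k\ge k_0$ and $\alpha\in[1/4,1]$.
Let $G$ be a digraph with all out-degrees at most $k$ and with $\Delta^-(G)\le e^{ck}$.
Suppose that, for each vertex $v$, there is a probability distribution $\mathcal F_v$ on blow-up rules of width $\eps k$ such that
\[
\mathbb E_{F\sim\mathcal F_v}\,N_{F,T}(v,z)\le\alpha T/k\qquad\text{for all }z\in V(G).
\]
Then $G$ contains a cycle of length at least $(1-6\eps)k/\alpha$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
It suffices to find a cycle of length at least $(2-16\eps)k$ when $\eps<1/10$.
By deleting edges, we may assume that all out-degrees equal~$k$.
Set
\[
m=\lceil\eps k\rceil,\qquad T=\lceil1/\eps\rceil,\qquad \lambda=\frac1{2(1-\eps)k},\qquad\alpha=\frac{1+\eps}{2(1-\eps)}.
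\]
Then $2(k-m+1)\lambda>1$ and $(T+1)\lambda\le\alpha T/k$.
Fix a vertex~$v$.
By Lemma~\ref{lem:weights}, for every probability distribution $w$ on $V(G)$, some blow-up rule $F$ of width $m$ satisfies $\sum_zw(z)N_{F,T}(v,z)\le\alpha T/k$.
Apply von Neumann's minimax theorem to the matrix $(N_{F,T}(v,z))_{F,z}$.
It gives a distribution $\mathcal F_v$ as in Lemma~\ref{lem:main}.
So $G$ has a cycle of length at least $(1-6\eps)k/\alpha\ge(2-16\eps)k$.
\end{proof}

For regular graphs, Lemma~\ref{lem:main} also gives structural information.
We extract it by a level set argument, as in the usual proof of Cheeger's inequality.

\begin{lemma}\label{lem:core}
Let $1/k\ll\eps\le1/10$, and let $G$ be a $k$-regular oriented graph with no cycle of length greater than~$2k$.
Let $U\subseteq V(G)$ be non-empty with $\partial(U)\le k/2$.
Then there is a non-empty set $Z\subseteq U$ with $|Z|\le(2+\eps)k$ and $\delta^0(G[Z])\ge(1-\eps)k$.
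\end{lemma}

\begin{proof}
Let $\sigma=\eps/20$ and $T=\lceil25\sigma^{-8}\rceil$.
In $G[U]$, consider the blow-up rule $F(x)=N^+(x)\cap U$, which has width~$k/2$.
Apply Lemma~\ref{lem:main} with $\sigma/6$ in place of $\eps$ and with $\alpha=1/2-\sigma$.
Since $(1-\sigma)k/\alpha>2k$, there must be $v,z_0\in U$ with $N_{F,T}(v,z_0)>\alpha T/k$.

Let $\mu_t$ be the distribution of the random $F$-walk from $v$ after $t$ steps.
Put $f=\frac kT\sum_{t\in[T]}\mu_t$, extended by zero outside~$U$.
For $t\ge1$ we have $\mu_t\le2/k$.
Hence $0\le f\le2$, $\sum_zf(z)=k$ and $f(z_0)>1/2-\sigma$.
As $\sum_{x\in U}(k-|F(x)|)\le k/2$, for $z\in U$ and $t\ge1$ we have
\[
0\le\mu_{t+1}(z)-\frac1k\sum_{x\in N^-(z)}\mu_t(x)\le\frac2k\sum_{x\in U}\Bigl(\frac1{|F(x)|}-\frac1k\Bigr)\le\frac2{k^2}.
\]
Summing over $t\in[T]$ gives
\begin{equation}\label{eq:harmonic}
\Bigl|f(z)-\frac1k\sum_{x\in N^-(z)}f(x)\Bigr|\le\frac2T+\frac2k\le\frac3T\qquad\text{for all }z\in U.
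\end{equation}
Since $G$ is $k$-regular, it follows that
\begin{equation}\label{eq:energy}
\sum_{xz\in E(G)}(f(x)-f(z))^2=2k\sum_{z\in U}f(z)\Bigl(f(z)-\frac1k\sum_{x\in N^-(z)}f(x)\Bigr)\le\frac{6k^2}T.
\end{equation}

For $\theta\in I=[1/2-4\sigma,1/2-3\sigma]$, let $X_\theta=\{x\colon f(x)\ge\theta\}\subseteq U$.
Then $|X_\theta|\le k/\theta\le(2+\eps)k$.
By~\eqref{eq:harmonic}, the average of $f$ on $N^-(z_0)$ is at least $1/2-2\sigma$.
Since $f\le2$, this implies $|X_\theta|\ge\sigma k/2$.
At most $3k^2$ edges start in $X_{1/2-4\sigma}$, so \eqref{eq:energy} and the Cauchy--Schwarz inequality give
\[
\int_I\partial(X_\theta)\,d\theta\le\sum_{xz\in E(G),\ x\in X_{1/2-4\sigma}}|f(x)-f(z)|\le\frac{5k^2}{\sqrt T}\le\sigma^4k^2.
\]
Thus some $X=X_\theta$ has $\partial(X)\le\sigma^3k^2$.
Delete from $X$ each vertex with more than $\sigma k$ out-neighbours outside $X$ or more than $\sigma k$ in-neighbours outside~$X$.
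At most $2\sigma^2k<|X|$ vertices are deleted, and the remaining set $Z$ is as required.
\end{proof}

It remains to gain the last few vertices.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $\eta=1/100$ and $1/k\ll\eps\ll\beta,\eta$, where $\beta$ is given by Lemma~\ref{lem:ham}.
Put $\gamma=\sqrt\eps$.
Suppose that $G$ is a $k$-regular oriented graph with no cycle of length greater than $2k$, and write $V=V(G)$.

Let $U$ be an inclusion-minimal non-empty set with $\partial(U)\le\gamma k$.
It exists because $\partial(V)=0$.
Take $Z\subseteq U$ from Lemma~\ref{lem:core}.
Each vertex of $Z$ has at most $\eps k$ in-neighbours and at most $\eps k$ out-neighbours outside~$Z$.
Since $G$ is oriented, $|Z|\ge2(1-\eps)k+1$.
Let $H$ be the set of vertices outside $Z$ with at least $\eta k$ in-neighbours and at least $\eta k$ out-neighbours in~$Z$.
Then $|H|\le\eps|Z|/\eta\le300\eps k$.
Set
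\[
O=V\setminus(Z\cup H)\qquad\text{and}\qquad j=2k+1-|Z\cup H|\le2\eps k.
\]
Each vertex of $Z$ is adjacent to $2k$ distinct vertices, and at least $j$ of these lie in~$O$.
Reversing all edges of $G$ preserves the properties of $U$, $Z$ and $H$ above.
So we may assume that
\begin{equation}\label{eq:exits}
e(Z,O)\ge j|Z|/2.
\end{equation}

A \emph{route} is a path or cycle $xo_1\dots o_ry$ with $r\ge1$, $x\in Z$, $y\in Z\cup H$ and $o_1,\dots,o_r\in O$.
Its \emph{interior vertices} are $o_1,\dots,o_r$.
A route with $x\ne y$ is an \emph{ear}.

\begin{claim}\label{clm:ears}
We have $j\ge1$, and any family of disjoint ears has fewer than $j$ interior vertices in total.
\end{claim}

\begin{proofclaim}
Otherwise there is a family of at most $2\eps k$ disjoint ears, possibly empty, with at least $j$ interior vertices.
Form a digraph $D$ from $G[Z\cup H]$ as follows.
For each ear of the family, from $x$ to $y$ say, replace $x$ and $y$ by one vertex which inherits the edges entering $x$ and the edges leaving~$y$.
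Discard any loops.
Then $k\le|V(D)|\le(2+301\eps)k$ and $\delta^0(D)\ge(\eta-4\eps)k$.
The unchanged vertices of $Z$ induce an oriented graph of minimum semidegree at least $(1-5\eps)k$.
By Lemma~\ref{lem:ham}, $D$ has a Hamilton cycle.
Restoring the ears gives a cycle of length at least $|Z\cup H|+j=2k+1$ in $G$, a contradiction.
\end{proofclaim}

Since $G$ is regular, its edges can be partitioned into cycles.
Starting with an edge from $Z$ to $O$, follow its cycle up to the next vertex of $Z\cup H$.
By~\eqref{eq:exits}, this gives a family $\cR_0$ of at least $(1-\eps)jk$ edge-disjoint routes.
Each vertex of $O$ lies on at most $k$ of them, and each vertex of $H$ on at most $(1-\eta)k$.
Each vertex of $Z$ starts at most $\eps k$ of them and ends at most $\eps k$.
For $\cR\subseteq\cR_0$, let $G_\cR$ be the union of the routes in~$\cR$.
Note that $G_\cR$ may contain routes that are not members of~$\cR$.

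The routes in $\cR_0$ need not be ears.
The next claim uses the minimality of $U$ to control the closed ones.

\begin{claim}\label{clm:hit}
There is $\cR_1\subseteq\cR_0$ with $|\cR_1|\ge(1-16\gamma)jk$ such that some set of at most $3j$ vertices of $V\setminus Z$ meets every route contained in $G_{\cR_1}$.
\end{claim}

\begin{proofclaim}
Let $Y$ be the vertex set of a maximal family of disjoint ears.
Then $Y$ meets every ear, and $|Y|\le3j$ by Claim~\ref{clm:ears}.
Let $A$ be the set of vertices in $O\setminus Y$ with no path to $(Z\cup H)\setminus Y$ in $G-Y$.
Every edge leaving $A$ ends in $Y$, so $\partial(A)\le3jk$.
Therefore $e(V\setminus A,Y\cup A)\le6jk$.

For $x\in Z\setminus Y$, let $L_x$ be the set of vertices other than $x$ in the strong component of $G[(O\setminus Y)\cup\{x\}]$ containing~$x$.
These sets are disjoint from~$A$.
They are also pairwise disjoint, since a vertex of $L_x\cap L_{x'}$ would give an ear from $x$ to $x'$ avoiding~$Y$.

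Every edge leaving $L_x$ ends in $\{x\}\cup Y\cup A$.
Indeed, let $y\notin Y\cup A$ be an out-neighbour of a vertex of~$L_x$.
A shortest path from $y$ to $(Z\cup H)\setminus Y$ in $G-Y$ must end at $x$, as otherwise there is an ear avoiding~$Y$.
Hence $y\in L_x\cup\{x\}$.

Let $B=\{x\in Z\setminus Y\colon L_x\cap U\ne\emptyset\}$.
For $x\in B$, the set $L_x\cap U$ is a proper subset of $U$, so
\[
\gamma k<\partial(L_x\cap U)\le\eps k+e(L_x,Y\cup A)+e(L_x\cap U,V\setminus U).
\]
Summing over $x\in B$ gives $|B|(\gamma-\eps)k\le6jk+\gamma k$, and hence $|B|\le7j/\gamma$.

Obtain $\cR_1$ from $\cR_0$ by discarding the routes which meet $B\cup(Y\cap Z)$ and those whose first edge leaves~$U$.
Then
\[
|\cR_1|\ge(1-\eps)jk-2\eps k(7j/\gamma+3j)-\gamma k\ge(1-16\gamma)jk.
\]
Suppose that a route contained in $G_{\cR_1}$ avoids~$Y$.
It is not an ear, so it starts and ends at some $x\in Z\setminus(Y\cup B)$.
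Its first edge is the first edge of a member of $\cR_1$, so its second vertex lies in $L_x\cap U$.
This contradicts $x\notin B$.
As $G_{\cR_1}$ avoids $Y\cap Z$, the set $Y\setminus Z$ is as required.
\end{proofclaim}

Two applications of Menger's theorem now turn edge-disjoint routes into disjoint ears.

\begin{claim}\label{clm:menger}
For every $\cR\subseteq\cR_1$, there is a set $S$ of at most $3j$ vertices such that $S$ meets every route contained in $G_\cR$, and $G_\cR$ contains at least $|\cR|/k+\eta|S\cap H|-3\eps j$ disjoint ears.
\end{claim}

\begin{proofclaim}
In $G_\cR$, split each $x\in Z$ into a \emph{source} $x'$, which keeps the edges leaving $x$, and a \emph{sink} $x''$, which keeps the edges entering~$x$.
The vertices of $H$ are also called sinks.
Source--sink paths correspond to the routes contained in~$G_\cR$.
By Menger's theorem and Claim~\ref{clm:hit}, there are a family of at most $3j$ disjoint source--sink paths and a set $S$, consisting of one vertex from each of them, which meets all source--sink paths.
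For $s\in S$, let $P_s$ be the initial segment of the corresponding path, up to and including~$s$.
Let $Z_1$ be the set of $x\in Z$ such that $x'$ starts some~$P_s$.

Apply Menger's theorem again, now from $\{x'\colon x\in Z_1\}$ to the sinks outside $\{x''\colon x\in Z_1\}$.
We obtain $t$ disjoint paths and a separating set $S'$ of size~$t$.
These paths give $t$ disjoint ears in $G_\cR$, because they start in $Z_1$ and end outside~$Z_1$.
Let $S_1$ be the set of $s\in S$ such that $P_s$ meets~$S'$.
Let $S_2$ be the set of vertices of $S'$ which lie on no~$P_s$.
Then $|S_1|+|S_2|\le t$.
Moreover $S\cap H\subseteq S_1$, since for $s\in H$ the path $P_s$ ends at one of the permitted sinks.

Consider a route $R\in\cR$ which does not end in $Z_1$.
Let $s$ be its last vertex in $S$, and let $R'$ be the part of $R$ strictly after~$s$.
Then $R'$ avoids all the paths $P_u$ with $u\in S$, for otherwise some source--sink path would avoid~$S$.
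The path $P_sR'$ meets $S'$, so either $s\in S_1$ or $R'$ meets~$S_2$.
Thus every route in $\cR$ ends in $Z_1$ or meets $S_1\cup S_2$.
It follows that
\[
|\cR|\le3j\cdot\eps k+tk-\eta k|S\cap H|.
\]
Replacing each split vertex in $S$ by the original vertex gives the claim.
\end{proofclaim}

Apply Claim~\ref{clm:menger} to $\cR_1$, and fix the resulting set~$S$.
By Claim~\ref{clm:ears}, there are no $j$ disjoint ears.
Hence $\eta|S\cap H|\le16\gamma j+3\eps j\le17\gamma j$.

Consider $o\in S\cap O$.
If $o$ has fewer than $\eta k$ in-neighbours in $Z$, then mark all edges from $Z$ to~$o$.
Otherwise $o$ has fewer than $\eta k$ out-neighbours in $Z$, and we mark all edges from $o$ to $Z\cup H$.
In either case at most $2\eta k$ edges are marked.
Let $\cR_2$ consist of the routes in $\cR_1$ which use no marked edge and no vertex of $S\setminus O$.
Then
\[
|\cR_2|\ge(1-16\gamma)jk-3j\cdot2\eta k-17\gamma jk/\eta\ge0.9jk.
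\]
Every ear contained in $G_{\cR_2}$ passes through $S\cap O$ and has no marked edge, so it has at least two interior vertices.
By Claim~\ref{clm:menger}, $G_{\cR_2}$ contains at least $0.8j$ disjoint ears.
Together they have more than $j$ interior vertices, contradicting Claim~\ref{clm:ears}.
\end{proof}

\section{Proof of Lemma~\ref{lem:main}}\label{sec:main}

We colour the vertices at random with $M$ colours, where $M$ is linear in~$k$.
We show that, from every vertex and in almost every colour, one can continue along a monochromatic path with about $k/(\alpha M)$ vertices.
We then follow such paths indefinitely, avoiding the colours used recently.

The use of the local lemma to partition a digraph and concatenate paths from different parts appears in the work of Cheng and Keevash~\cite{CK}.
To obtain the optimal length within each part, we adapt the soft local time coupling of Popov and Teixeira~\cite{PT}.
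We need two standard facts.
\begin{itemize}
\item[(P1)] (Lov\'asz local lemma, see~\cite{AS}.) Suppose that each of finitely many events has probability at most $q$ and is mutually independent of all but at most $d$ of the others. If $eq(d+1)\le1$, then with positive probability none of them occurs.
\item[(P2)] (Negative association, see~\cite{DR}.) Colour the elements of a finite set independently. For each colour $i$ in a set $I$, let $\mathcal B_i$ be a decreasing event determined by the $i$th colour class. Then $\mathbb P(\bigcap_{i\in I}\mathcal B_i)\le\prod_{i\in I}\mathbb P(\mathcal B_i)$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $\rho=4^{-1/\eps}$, and let $b$ be an integer that is sufficiently large in terms of $\eps$ and~$T$.
Set
\[
\ell=bT,\qquad c=\frac1{10\ell^2},\qquad p=\frac{(1+4\eps)\alpha\ell}k,
\]
where $k$ is sufficiently large in terms of $\eps$ and~$\ell$.
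Call a set $W\subseteq V(G)$ \emph{good for $v$} if there is a path $vx_1\dots x_\ell$ with $x_1,\dots,x_\ell\in W$.

\begin{claim}\label{clm:sample}
Let $v\in V(G)$, and let $W$ contain each vertex independently with probability at least~$p$.
Then $W$ is good for $v$ with probability at least $1-\rho$.
\end{claim}

\begin{proofclaim}
Give each vertex $z$ an independent Poisson process $\Pi_z$ of rate $1$ on $(0,\infty)$, and a clock which initially reads~$0$.
Let $W_0$ be the set of $z$ such that $\Pi_z$ has a point in $(0,p]$.
Each vertex lies in $W_0$ independently with probability $1-e^{-p}\le p$.
By monotonicity, it suffices to prove the claim for~$W_0$.

We generate a walk from $v$ in $b$ rounds, each of $T$ steps.
If a round starts at $u$, then we sample a rule $F$ from $\mathcal F_u$ for this round, using fresh randomness.
While the walk is at $x$, the clocks of the vertices in $F(x)$ run at unit speed and all other clocks are stopped.
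As soon as the clock of some $z\in F(x)$ reaches a new point of $\Pi_z$, the walk moves to~$z$.
By the memoryless property, conditionally on the past, the waiting time is exponential with rate $|F(x)|$ and the next vertex is uniform in~$F(x)$.
So each round is a random $F$-walk.

Fix a round and a vertex $z$, and condition on everything before this round.
Let $x_0,\dots,x_T$ be the walk in this round, and let $Y$ be the amount by which the clock of $z$ advances.
Then
\[
\mathbb EY=\sum_{t\in[T]}\mathbb E\,\frac{\mathbf 1[z\in F(x_{t-1})]}{|F(x_{t-1})|}=\sum_{t\in[T]}\mathbb P(x_t=z)\le\frac{\alpha T}k.
\]
Let $\Gamma$ be a sum of $T$ independent exponential variables of rate~$\eps$.
The duration of the round, and hence also $Y$, is stochastically dominated by $\Gamma/k$.
We have $e^y\le1+y+y^2e^y$ for $y\ge0$.
So, for a sufficiently small $\lambda=\lambda(\eps,T)\in(0,\eps/2]$,
\begin{equation}\label{eq:mgf}
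\mathbb Ee^{\lambda kY}\le1+\lambda\alpha T+\lambda^2\,\mathbb E\bigl[\Gamma^2e^{\eps\Gamma/2}\bigr]\le e^{(1+\eps)\lambda\alpha T}.
\end{equation}

A vertex is \emph{opened} in the first round in which its clock runs.
It is \emph{late} once its clock has advanced by more than $(1+2\eps)\alpha\ell/k$ in total during the subsequent rounds.
Condition on the history up to the end of the round in which $z$ is opened.
Applying \eqref{eq:mgf} to each later round and using Markov's inequality, we see that $z$ becomes late with probability at most $e^{-\eps\lambda\alpha\ell}\le e^{-\eps\lambda\ell/4}$.
At most $\ell k$ vertices are opened.
Hence the expected number of vertices that ever become late is at most $\ell ke^{-\eps\lambda\ell/4}$.

Conditionally on the past, a step moves to any given vertex with probability at most $1/(\eps k)$.
Consider the following three events.
\begin{itemize}
\item Some step moves to a vertex which was late at the start of the current round. This has probability at most $\ell^2e^{-\eps\lambda\ell/4}/\eps$.
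\item Some round lasts longer than $\eps\alpha\ell/k$. This has probability at most $b\,\mathbb P(\Gamma>\eps\ell/4)$.
\item The walk repeats a vertex. This has probability at most $\ell^2/(\eps k)$.
\end{itemize}
The first two bounds tend to $0$ as $b\to\infty$, since $\Gamma$ has an exponential tail.
By the choice of $b$ and $k$, the three bounds have sum at most~$\rho$.

Suppose that none of these events occurs.
Then the walk is a path.
When it moves to $z$, the clock of $z$ reads at most $(1+2\eps)\alpha\ell/k+2\eps\alpha\ell/k=p$.
Here the second term accounts for the round in which $z$ was opened and the current round.
This reading is a point of $\Pi_z$, so $z\in W_0$.
Thus $W_0$ is good for~$v$.
\end{proofclaim}

Let $M=\lfloor1/p\rfloor$, so $M\ge k/(3\ell)$.

\begin{claim}\label{clm:colour}
There is a colouring of $V(G)$ with $M$ colours such that, for every vertex $v$, more than $(1-\eps)M$ colour classes are good for~$v$.
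\end{claim}

\begin{proofclaim}
Colour the vertices independently and uniformly.
Let $\mathcal E_v$ be the event that at least $\eps M$ classes are not good for~$v$.
By Claim~\ref{clm:sample}, (P2) and a union bound over sets of colours,
\[
\mathbb P(\mathcal E_v)\le2^M\rho^{\eps M}=2^{-M}\le2^{-k/(3\ell)}.
\]
The event $\mathcal E_v$ is determined by the colours of the vertices that can be reached from $v$ by a path of length between $1$ and~$\ell$.
There are at most $\ell k^\ell$ such vertices, and each of them is relevant to at most $\ell e^{ck\ell}$ of the events.
So $\mathcal E_v$ is mutually independent of all but at most $\ell^2k^\ell e^{k/(10\ell)}$ other events.
Since $(\log2)/3>1/10$ and $k$ is large, the claim follows from~(P1).
\end{proofclaim}

Fix such a colouring and let $r=\lfloor(1-\eps)M\rfloor$.
Starting at any vertex, we build an infinite walk in \emph{stretches}.
If the walk currently ends at $v$, then choose a colour class which is good for $v$ and was not used by any of the previous $r$ stretches.
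The next stretch is a path $x_1\dots x_\ell$ in this class with $vx_1\in E(G)$.

Discard the initial vertex of the walk.
As $G$ is finite, some vertex is repeated, and the first repetition closes a cycle.
The two occurrences of the repeated vertex lie in different stretches of the same colour, so at least $r$ whole stretches lie between them.
The cycle therefore has length at least
\[
r\ell\ge\frac{(1-\eps)k}{(1+4\eps)\alpha}-2\ell\ge\frac{(1-6\eps)k}\alpha.\qedhere
\]
\end{proof}

\section{Concluding remarks}

We have not proved Conjecture~\ref{conj:Jackson} in full.
Theorem~\ref{thm:regular} requires $k$ to be large, and for non-regular graphs we obtain only the asymptotic bound, under a restriction on the maximum in-degree.
That restriction is used only in Claim~\ref{clm:colour}.
The graph in Proposition~\ref{prop:tree} is strongly connected, so an argument that removes the restriction must use the lower bound on the in-degrees.

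A natural next case is that of Eulerian oriented graphs with minimum semidegree at least~$k$.
These still have the decomposition into cycles that we used to construct routes.
However, many more than $k$ routes may then pass through a single vertex, so the count in Claim~\ref{clm:menger} no longer applies.

\end{document}
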